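\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{An elementary proof of basic Kirwan injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R91; 53C12; 53D20}
\keywords{Kirwan injectivity, basic cohomology, hard Lefschetz property.}

\begin{abstract}
Let a torus act in a Hamiltonian fashion on a closed manifold carrying a transversely symplectic Riemannian foliation with the transverse hard Lefschetz property. Lin and Yang showed that its equivariant basic cohomology injects into that of the fixed-leaf set. We give a short proof of this theorem which uses only Cartan calculus and textbook Riemannian geometry. The same lemmas yield their foliated Carrell--Lieberman theorem without equivariant Dolbeault cohomology.
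\end{abstract}

\maketitle

\section{Introduction}

Kirwan \cite{Ki84} proved that an equivariant cohomology class on a compact Hamiltonian torus manifold is determined by its restriction to the fixed points. For foliations, the corresponding statement concerns the \emph{equivariant basic cohomology} of Goertsches--T\"oben \cite{GT18}, and fixed leaves take the place of fixed points. Casselmann \cite{Ca16} treated $K$-contact manifolds. Lin--Yang \cite{LY} proved injectivity for transversely symplectic Riemannian foliations with the transverse hard Lefschetz property. From it they deduced a foliated form of the Carrell--Lieberman theorem \cite{CL73}, and hence the conjecture of Battaglia--Zaffran on the Hodge numbers of toric quasifolds.

We know of two proofs of the Lin--Yang injectivity theorem. The original one combines two substantial results. One is the equivariant formality theorem of \cite{LY19}, which rests on transversely symplectic Hodge theory and the $d\delta$-lemma \cite{Li16}. The other is the Borel localization theorem of Lin--Sjamaar \cite{LS18}, obtained there after a development of Molino's structure theory and of an orbit type stratification. The second proof is due to Lin--Wang \cite{LW24}. It gives a more general theorem, for transverse actions of abelian Lie algebras and with no Lefschetz hypothesis. It requires a foliated Morse--Bott lemma, a handle presentation theorem, and the equivariant basic Thom isomorphism.

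In this paper we prove the theorem of Lin--Yang, under exactly their hypotheses, with none of these tools (Theorem \ref{injectivity}). We do not recover the extension in \cite{LW24}. In place of formality and Borel localization we use two facts about the single operator $d_\xi=d-\iota(\xi)$, where $\xi$ is a generic element of the Lie algebra. First, the highest degree component of a $d_\xi$-exact form is $d$-exact. Second, a $d_\xi$-closed form which is $d_\xi$-exact on the fixed-leaf set has an explicit global primitive. Together they let us lower the form degree of any cocycle in the kernel of the restriction map until nothing is left. The same two facts, with the standard K\"ahler properties of basic forms, give the foliated Carrell--Lieberman theorem (Theorem \ref{CL}).

The ideas behind the lemmas are classical. Lemma \ref{leading} is the degeneration argument of Blanchard \cite{Bl56} and Deligne \cite{De68}, written without spectral sequences. That argument was applied to holomorphic vector fields in \cite{CL73} and to Hamiltonian fibrations in \cite{LM03}. The operator $d_\xi$ appears in Witten \cite{Wi82}, and its inversion away from the zeros of $\xi$ is the device of Berline--Vergne \cite{BV83}. Lemma \ref{tube} is a version of Molino's homothety lemma \cite{Mo88}; more general tubular neighborhoods are constructed in \cite{LS18}. The deduction of Carrell--Lieberman vanishing from equivariant localization goes back to Carrell--Kaveh--Puppe \cite{CKP07} and, for Killing foliations, to Goertsches--Nozawa--T\"oben \cite{GNT16}. Our contribution is to show that these elementary arguments, each given in full below, suffice in the foliated setting.

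Section \ref{prelim} fixes the definitions. Section \ref{fixed} describes the fixed-leaf set and produces generic elements. Section \ref{main} proves the injectivity theorem, and Section \ref{hodge} treats basic Hodge numbers. The appendix verifies the tautness assertion in Theorem \ref{CL}.

\section{Transverse structures and equivariant basic cohomology}\label{prelim}

Let $\F$ be a foliation of a closed manifold $M$, with normal bundle $N=TM/T\F$. A form $\alpha$ is \emph{basic} if $\iota(Y)\alpha=\iota(Y)d\alpha=0$ for every vector $Y\in T\F$. The basic forms make up a complex $\Omega(M,\F)$, with cohomology $H(M,\F)$. The foliation is \emph{Riemannian} if $N$ has a \emph{transverse metric}, that is, a metric whose Lie derivative along every vector field tangent to $\F$ is zero. A subset of $M$ is \emph{saturated} if it is a union of leaves. We allow the components of a submanifold to have different dimensions.

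\begin{defn}
A foliation $\F$ of codimension $2n$ is \emph{transversely symplectic} if it is equipped with a closed $2$-form $\omega$ whose kernel is $T\F$. Let $L$ denote multiplication by $[\omega]$. The \emph{transverse hard Lefschetz property} is the condition that
\[
L^k:H^{n-k}(M,\F)\longrightarrow H^{n+k}(M,\F)
\]
be bijective for $0\le k\le n$.
\end{defn}

\begin{defn}
Let a compact torus $G$ with Lie algebra $\g$ act on $M$. Write $\xi_M$ for the vector field generated by $\xi\in\g$, and $\iota(\xi)$ for contraction with it. The action is \emph{Hamiltonian} if there is an invariant map $\Phi:M\to\g^*$ whose components $\Phi^\xi=\langle\Phi,\xi\rangle$ satisfy $\iota(\xi)\omega=d\Phi^\xi$.
\end{defn}

We fix such an action for the rest of the paper. It preserves $\omega$, and therefore $\F$. Both $\omega$ and $\Phi^\xi$ are invariant and basic. Let $\overline\xi_M$ be the section of $N$ defined by $\xi_M$, and let $Z_\xi$ be its zero set. The \emph{fixed-leaf set} is
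\[
X=\bigcap_{\xi\in\g}Z_\xi,
\]
and $i:X\hookrightarrow M$ denotes the inclusion.

If $V$ is an invariant open subset or an invariant saturated submanifold of $M$, let $A(V)$ be the algebra of invariant basic forms on $V$. By Cartan's formula,
\[
d_\xi=d-\iota(\xi)
\]
is an odd derivation of $A(V)$ with $d_\xi^2=0$. The Hamiltonian condition says that
\begin{equation}\label{closed}
d_\xi(\omega+\Phi^\xi)=0.
\end{equation}

\begin{defn}
The \emph{equivariant basic cohomology} $H_G(V,\F)$ is the cohomology of the space $S\g^*\otimes A(V)$ of polynomial maps $\alpha:\g\to A(V)$, under the differential $(d_\g\alpha)(\xi)=d_\xi(\alpha(\xi))$.
\end{defn}

We abbreviate $A(M)$ to $A$. Averaging over $G$ is a chain retraction of $\Omega(M,\F)$ onto $A$, and it is chain homotopic to the identity. Indeed, $G$ is a product of circles, and for a circle with generator $\xi$ and flow $\phi_t$ of period one, $\int_0^1(1-t)\,\iota(\xi)\phi_t^*\,dt$ is such a homotopy. We may therefore identify $H(A,d)$ with $H(M,\F)$.

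\section{Fixed leaves of torus actions on Riemannian foliations}\label{fixed}

Throughout this section $\F$ is Riemannian. By averaging, choose an invariant transverse metric $g$ and an invariant metric on $M$. Redefine the latter on $(T\F)^\perp\cong N$ to be $g$. Then every point has a neighborhood $W$ with a Riemannian submersion $f:W\to B$ whose fibers are the plaques of $\F$, and each $\xi_M$ projects to a Killing field $\xi_B$ on $B$. Recall that a geodesic in $W$ which starts orthogonal to a fiber projects to a geodesic in $B$ \cite{ON67}.

A Killing field is linear in normal coordinates centered at any of its zeros. Hence the zero set $Z_B$ of $\xi_B$ is a submanifold, whose tangent space is the kernel of the linearization of $\xi_B$. Since $Z_\xi\cap W=f^{-1}(Z_B)$, the set $Z_\xi$ is a compact saturated submanifold, and
\begin{equation}\label{tangent}
T_zZ_\xi=\{v\in T_zM\mid \nabla_v\overline\xi_M=0\},
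\end{equation}
where $\nabla$ is any fixed connection on $N$. As $G$ is abelian, $Z_\xi$ is invariant.

Let $E=(TZ_\xi)^\perp$. For small $\epsilon>0$ the exponential map identifies $\{v\in E\mid |v|<\epsilon\}$ with an invariant open neighborhood $U$ of $Z_\xi$. Define equivariant maps $h_t:U\to U$, $0\le t\le1$, and an invariant function $\rho$ on $U$ by
\[
h_t(\exp v)=\exp(tv),\qquad \rho(\exp v)=|v|^2.
\]

\begin{lem}\label{tube}
If $\epsilon$ is small enough, then $\rho$ is basic and $dh_t(T\F)\subset T\F$ for all $t$.
\end{lem}

\begin{proof}
Let $z\in Z_\xi$, and choose $f:W\to B$ around $z$. The fibers of $E$ are orthogonal to $\F$, and $f_*$ maps them isometrically onto those of $(TZ_B)^\perp$. Thus for all $v$ in a neighborhood of $0_z$ in $E$,
\[
f(\exp tv)=\exp_B(tf_*v)\quad(0\le t\le1),\qquad |v|=|f_*v|.
\]
The normal exponential map of $Z_B$ is a diffeomorphism near $0_{f(z)}$. Taking $t=1$ and shrinking the neighborhood, we see that $f_*v$ is a smooth function of $f(\exp v)$. So $\rho$ and all the maps $f\circ h_t$ factor through $f$ on a neighborhood of $z$, which proves both assertions there. By compactness, these neighborhoods cover $U$ when $\epsilon$ is small.
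\end{proof}

\begin{defn}
An element $\xi\in\g$ is \emph{generic} if $Z_\xi=X$.
\end{defn}

\begin{lem}\label{generic}
The generic elements form a non-empty open subset of $\g$. In particular, $X$ is a compact invariant saturated submanifold.
\end{lem}

\begin{proof}
Fix any $\xi\in\g$. We claim that $Z_\zeta\subset Z_\xi$ for all $\zeta$ near $\xi$. The section $\overline\xi_M$ has no zero in $M\setminus U$, and by \eqref{tangent} we have $\nabla_v\overline\xi_M\ne0$ for all unit vectors $v\in E$. By compactness, both statements remain true with $\zeta$ in place of $\xi$. A point of $Z_\zeta$ is then of the form $\exp v\in U$. Since $h_t$ is equivariant and preserves $T\F$, the whole path $\exp(tv)$ lies in $Z_\zeta$. Hence $\nabla_v\overline\zeta_M=0$, which forces $v=0$. This proves the claim.

It follows that the set of generic elements is open. It also follows that $Z_{\xi+s\eta}=Z_\xi\cap Z_\eta$ for any $\eta\in\g$ and all small $s\ne0$. Starting from $\xi=0$ and letting $\eta$ run through a basis of $\g$, we arrive at a generic element.
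\end{proof}

\section{The basic Kirwan injectivity theorem}\label{main}

Write $\alpha_j\in A^j$ for the degree $j$ component of $\alpha\in A$, and set $A^{\le j}=\bigoplus_{k\le j}A^k$, which is zero for $j<0$. If $\alpha\in A^{\le j}$ is $d_\xi$-closed, then $d\alpha_j=0$. In this case we denote the class of $\alpha_j$ by $[\alpha]_j\in H^j(M,\F)$.

\begin{lem}\label{leading}
Assume the transverse hard Lefschetz property. If $\xi\in\g$, $\beta\in A$ and $d_\xi\beta\in A^{\le j}$, then $[d_\xi\beta]_j=0$.
\end{lem}

\begin{proof}
Suppose not. Since $(d_\xi\beta)_j=d\beta_{j-1}-\iota(\xi)\beta_{j+1}$, no counterexample has $\beta\in A^{\le j}$. Let $r\ge1$ be the least integer such that some counterexample $(\beta,j)$ has $\beta\in A^{\le j+r}$. Thus
\begin{equation}\label{minimal}
\beta\in A^{\le k},\quad d_\xi\beta\in A^{\le j},\quad k-j<r
\quad\Longrightarrow\quad [d_\xi\beta]_j=0.
\end{equation}

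Call $\beta\in A^{\le k}$ a \emph{lift} of $a\in H^k(M,\F)$ if $d_\xi\beta\in A^{\le k-r}$ and the form $\beta_k$, which is then closed, represents $a$. Every class has a lift. To find one, start with a closed $k$-form $\beta\in A^k$ representing $a$. Whenever $d_\xi\beta\in A^{\le j}$ with $k-r<j<k$, use \eqref{minimal} to write $(d_\xi\beta)_j=d\gamma$ with $\gamma\in A^{j-1}$. Replacing $\beta$ by $\beta-\gamma$ lowers $j$.

Now define
\[
\tau:H^k(M,\F)\longrightarrow H^{k-r}(M,\F),\qquad \tau a=[d_\xi\beta]_{k-r},
\]
where $\beta$ is a lift of $a$. To see that $\tau$ is well defined and linear, let $\beta$ be a lift of $0$, say $\beta_k=d\gamma$ with $\gamma\in A^{k-1}$. Then \eqref{minimal}, applied to $\beta-d_\xi\gamma\in A^{\le k-1}$, gives $[d_\xi\beta]_{k-r}=0$. By the choice of $r$ we have $\tau\ne0$. By \eqref{closed}, if $\beta$ is a lift of $a$ then $(\omega+\Phi^\xi)\wedge\beta$ is a lift of $La$, and $\tau La=L\tau a$.

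Let $a\in H^k(M,\F)$ be primitive, meaning that $k\le n$ and $L^{n-k+1}a=0$. Then
\[
L^{n-k+r}\tau a=\tau L^{n-k+r}a=0.
\]
Since $L^{n-k+r}$ is injective on $H^{k-r}(M,\F)$, we get $\tau a=0$. But the hard Lefschetz property implies that the classes $L^sa$, with $a$ primitive, span $H(M,\F)$. Hence $\tau=0$, a contradiction.
\end{proof}

\begin{lem}\label{primitive}
Assume that $\F$ is Riemannian and that $\xi$ is generic. If $\alpha\in A$ is $d_\xi$-closed and $i^*\alpha=d_\xi\gamma$ for some $\gamma\in A(X)$, then $\alpha\in d_\xi A$.
\end{lem}

\begin{proof}
Apply Lemma \ref{tube} to $Z_\xi=X$. Regard $h$ as a map $U\times[0,1]\to U$, and $h_0$ as a map $U\to X$. The usual homotopy operator $K\beta=\int_0^1\iota(\partial_t)h^*\beta\,dt$ preserves basic forms, because each $h_t$ preserves $T\F$. It preserves invariant forms and anticommutes with $\iota(\xi)$, because each $h_t$ is equivariant. So on $A(U)$ we have
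\[
d_\xi K+Kd_\xi=dK+Kd=\mathrm{id}-h_0^*i^*.
\]
Hence $\alpha|_U=d_\xi\sigma$, where $\sigma=K\alpha+h_0^*\gamma$. Let $\chi$ be a smooth function of $\rho$ which equals $1$ near $X$ and has compact support in $U$. Then $\chi\sigma\in A$, and $\alpha'=\alpha-d_\xi(\chi\sigma)$ is $d_\xi$-closed and vanishes near $X$.

On $M\setminus X$ define the invariant basic forms
\[
\theta=\frac{g(\overline\xi_M,\,\cdot\,)}{g(\overline\xi_M,\overline\xi_M)},\qquad
\lambda=-\theta\wedge\sum_{s=0}^n(d\theta)^s.
\]
We have $d_\xi\theta=d\theta-1$, so $d\theta$ is $d_\xi$-closed and $d_\xi\lambda=1-(d\theta)^{n+1}=1$. The form $\lambda\wedge\alpha'$ extends by zero to an element of $A$, and
\[
\alpha=d_\xi(\chi\sigma+\lambda\wedge\alpha').\qedhere
\]
\end{proof}

\begin{thm}[Lin--Yang \cite{LY}]\label{injectivity}
Let a compact torus $G$ act in a Hamiltonian fashion on a closed manifold $M$ with a transversely symplectic foliation $\F$. If $\F$ is Riemannian and has the transverse hard Lefschetz property, then restriction to the fixed-leaf set,
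\[
i^*:H_G(M,\F)\longrightarrow H_G(X,\F),
\]
is injective.
\end{thm}

\begin{proof}
Let $\alpha\in S\g^*\otimes A^{\le j}$ be $d_\g$-closed, with $i^*\alpha$ being $d_\g$-exact. We show by induction on $j$ that $\alpha$ is $d_\g$-exact. For $j<0$ we have $\alpha=0$.

For each generic $\xi$, the form $\alpha(\xi)$ is $d_\xi$-exact by Lemma \ref{primitive}, so $\alpha_j(\xi)\in dA^{j-1}$ by Lemma \ref{leading}. By Lemma \ref{generic}, the polynomial map $\g\to A^j/dA^{j-1}$ induced by $\alpha_j$ thus vanishes on a non-empty open set. All its coefficients therefore vanish, that is, $\alpha_j=d\beta$ for some $\beta\in S\g^*\otimes A^{j-1}$. The induction hypothesis now applies to $\alpha-d_\g\beta\in S\g^*\otimes A^{\le j-1}$.
\end{proof}

\section{Basic Hodge numbers}\label{hodge}

Suppose now that $\F$ is \emph{transversely K\"ahler}: the local quotients $B$ carry K\"ahler structures which are preserved by the transition maps, and whose K\"ahler forms pull back to $\omega$. Complex basic forms then split into types $\Omega^{p,q}(M,\F)$, with $d=\partial+\bar\partial$, and $H^{p,q}(M,\F)$ denotes their $\bar\partial$-cohomology. The action is \emph{holomorphic} if it preserves the complex structure of $N$. A Riemannian foliation of codimension $m$ on a closed connected manifold is \emph{taut} if its basic cohomology in degree $m$ is $\mathbb R$.

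In this section forms have complex coefficients; Lemmas \ref{leading} and \ref{primitive} extend to them by linearity. As in \cite{LY}, we rely on the following standard result.

\begin{thm}[{\cite[Section 3.4]{EK90}, \cite[Lemma 1]{CW91}}]\label{kahler}
A taut transversely K\"ahler foliation on a closed connected manifold has the transverse hard Lefschetz property, and its basic forms satisfy
\[
\ker\bar\partial\cap\operatorname{im}\partial=\ker\partial\cap\operatorname{im}\bar\partial=\operatorname{im}\partial\bar\partial.
\]
\end{thm}

\begin{lem}\label{type}
For such a foliation and any integers $s,t$, every form $u\in\Omega^{s+1,t}(M,\F)\oplus\Omega^{s,t+1}(M,\F)$ with a basic $d$-primitive has one of type $(s,t)$.
\end{lem}

\begin{proof}
If $u=d\beta$, then
\[
u-d\beta^{s,t}=\bar\partial\beta^{s+1,t-1}+\partial\beta^{s-1,t+1}.
\]
This form is closed. Comparing types, we see that the first summand on the right is $\partial$-closed and the second is $\bar\partial$-closed. By Theorem \ref{kahler} they equal $d\bar\partial\eta$ and $d\partial\eta'$, with $\eta$ of type $(s,t-1)$ and $\eta'$ of type $(s-1,t)$. The required primitive is $\beta^{s,t}+\bar\partial\eta+\partial\eta'$.
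\end{proof}

\begin{thm}[Lin--Yang \cite{LY}]\label{CL}
Let $\F$ be a taut transversely K\"ahler foliation on a closed connected manifold $M$, with a holomorphic Hamiltonian action of a compact torus $G$. Then $\F$ restricts to a taut transversely K\"ahler foliation on each component of $X$. If $c$ is the largest complex codimension of these restricted foliations, then $H^{p,q}(M,\F)=0$ whenever $|p-q|>c$.
\end{thm}

\begin{proof}
Fix a generic $\xi$. In a local quotient, the linearization of $\xi_B$ at a zero is complex linear, so $Z_B$ is a complex submanifold of $B$. Hence $\F|_X$ is transversely K\"ahler, and $i^*$ preserves types. Powers of $\omega$ give transverse orientations of $\F$ and of its restrictions to the components of $X$, so the latter are taut by Proposition \ref{taut}.

Let $|p-q|>c$, and let $a$ be a $\bar\partial$-closed basic $(p,q)$-form. By Theorem \ref{kahler}, $\partial a=\partial\bar\partial b$ for some $b$ of type $(p,q-1)$. After subtracting $\bar\partial b$ we may assume that $da=0$. Let $a^{(0)}$ be the average of $a$ over $G$. It has the same type and the same class in $H(M,\F)$ as $a$.

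We construct invariant basic forms $a^{(m)}$ of type $(p-m,q-m)$ with $da^{(m+1)}=\iota(\xi)a^{(m)}$. Given $a^{(0)},\dots,a^{(m)}$, we have
\[
d_\xi\bigl(a^{(0)}+\dots+a^{(m)}\bigr)=-\iota(\xi)a^{(m)}.
\]
So $\iota(\xi)a^{(m)}$ is $d$-exact by Lemma \ref{leading}. By Lemma \ref{type} it has a primitive of type $(p-m-1,q-m-1)$, and we let $a^{(m+1)}$ be the average of this primitive.

Since $a^{(m)}=0$ for $m>\min(p,q)$, the sum $\alpha=\sum_m a^{(m)}$ is finite and $d_\xi$-closed. For $m\le\min(p,q)$, one of $p-m$ and $q-m$ is at least $|p-q|>c$. Therefore $i^*\alpha=0$. By Lemma \ref{primitive} the form $\alpha$ is $d_\xi$-exact, and by Lemma \ref{leading} its top component $a^{(0)}$ is $d$-exact. Hence so is $a$. Finally, Lemma \ref{type} gives $a=db'$ with $b'$ of type $(p,q-1)$, and comparing types yields $a=\bar\partial b'$.
\end{proof}

The case $c=0$ is the one applied to toric quasifolds in \cite{LY}.

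\begin{cor}
If, in the situation of Theorem \ref{CL}, the set $X$ consists of finitely many leaves, then $H^{p,q}(M,\F)=0$ for $p\ne q$.
\end{cor}

\appendix
\section{Tautness of saturated submanifolds}

The tautness of the fixed components is proved in \cite{LY} by means of Sergiescu's criterion and transverse integration on the frame bundle. We use instead the following criterion of Masa and \'Alvarez L\'opez. It is needed neither for Theorem \ref{injectivity} nor for the vanishing statement in Theorem \ref{CL}.

\begin{thm}[\cite{Ma92}, \cite{AL92}]\label{masa}
A transversely orientable Riemannian foliation on a closed connected manifold is taut if and only if the manifold has a Riemannian metric for which all leaves are minimal.
\end{thm}

\begin{prop}\label{taut}
Let $\F$ be a taut, transversely orientable Riemannian foliation on a closed connected manifold $M$. Let $Y$ be a closed connected saturated submanifold such that $\F|_Y$ is transversely orientable. Then $\F|_Y$ is taut.
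\end{prop}

\begin{proof}
A transverse metric for $\F$ restricts to one for $\F|_Y$. Choose a metric on $M$ with minimal leaves, and restrict it to $Y$. The mean curvature vector of a leaf in $Y$ is the orthogonal projection to $TY$ of its mean curvature vector in $M$, and so it vanishes. Now apply Theorem \ref{masa} to $Y$.
\end{proof}

\end{document}
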